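\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ps}{P^\sharp}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

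\title[Quasiperiodic gravity water waves]{A short proof of local well-posedness for spatially quasiperiodic gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim, Wilkening and Zhao proved that two-dimensional gravity water waves in infinite depth are locally well-posed for spatially quasiperiodic data with $d$ basic frequencies, in Sobolev spaces of order $s>\frac{d+1}2$. We give a short proof of their theorem, in the same range and for large data. Taking as unknown the logarithm of the derivative of the conformal map, we deduce the theorem from one energy estimate, for the difference of two solutions. The argument uses no Littlewood--Paley decomposition, paraproducts or bounds on material derivatives. Its bilinear estimates all come from one lattice sum.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

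This paper concerns the motion, under gravity, of the free surface of an infinitely deep, incompressible and irrotational planar fluid. The initial surface and velocity are quasiperiodic in the horizontal direction. If the fluid is parametrized by a conformal map, the problem becomes a nonlocal system on a torus $\T^d$, in which all derivatives act in a single irrational direction.

Ifrim, Wilkening and Zhao \cite{IWZ} recently showed that this system is locally well-posed at Sobolev regularity $s>\frac{d+1}2$. They develop a Littlewood--Paley calculus in the irrational direction, and use it to prove energy estimates for the linearized equation, for differences, and for higher derivatives. They then construct regular solutions by a paradifferential iteration, and reach rough solutions through frequency envelopes.

Our aim is to prove the same theorem by more elementary means. We need only one energy estimate, and we construct the solutions directly at the regularity of the data.

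\subsection{Prior work}
For decaying data, well-posedness in Sobolev spaces without a smallness assumption is due to Wu \cite{Wu}. The low regularity theory was developed by Alazard, Burq and Zuily \cite{ABZ}, by Hunter, Ifrim and Tataru \cite{HIT}, whose formulation we use, and by Ai, Ifrim and Tataru \cite{AIT}. Nondecaying data were treated in uniformly local spaces in \cite{ABZ-ul}.

The conformal formulation for quasiperiodic waves was set up and studied numerically by Wilkening and Zhao \cite{WZ}. Quasiperiodic Cauchy problems have also been solved for the Euler equations by Sun and Topalov \cite{ST}, and for the Benjamin--Ono equation by Aitzhan and Ambrose \cite{AA}, who use regularization and energy estimates. For water waves, \cite{IWZ} is the only earlier proof that we know of.

Several of our ingredients are borrowed. To leading order our energy is the one in \cite{IWZ}, which comes from \cite{AIT}, written in another variable. The product bounds in Section~\ref{s:multi} are weighted versions of those in \cite[Section 5]{IWZ}. The positivity of the coefficient $a$ below goes back to \cite{Wu}, and we reproduce the Fourier proof from \cite{HIT,IWZ}. Logarithmic variables have been used for water waves since Levi-Civita \cite{LC}. The imaginary part of ours is the tangent angle, which is the unknown in \cite{AM}. Regularizing a symmetrizable system to an ordinary differential equation is standard \cite[Chapter 16]{Taylor}, as is comparing a solution with its translates \cite{Kruzhkov}. Finally, Koch and Tzvetkov \cite{KT} used weights adapted to the data to prove continuous dependence. This device is a relative of frequency envelopes, for which see \cite{IT,ABITZ}.

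\subsection{The equations in the quasiperiodic setting}
Fix $d\geq1$ and a vector $\bk\in\R^d$ with rationally independent entries. We identify a quasiperiodic function $\alpha\mapsto f(\bk\alpha)$ with the function $f(\balpha)=\sum_{j\in\Z^d}\hat f(j)e^{ij\cdot\balpha}$ on $\T^d=(\R/2\pi\Z)^d$, and give $\T^d$ measure one. Then $\partial_\alpha=\bk\cdot\nabla$. We write
\[
\mu(j)=\bk\cdot j,\qquad \lambda(j)=1+|\mu(j)|,\qquad \la j\ra=(1+|j|^2)^{1/2},
\]
and denote by $|D_\alpha|$, $\Lambda$, $\la D\ra$ the multipliers with symbols $|\mu|$, $\lambda$, $\la j\ra$.

A function is \emph{holomorphic} if its spectrum lies in $\{\mu\leq0\}$. Let $\Ps$ be the projection to frequencies with $\mu<0$. Its range consists of the holomorphic functions with mean zero. With $P_0$ denoting the mean, put $P=\Ps+\frac12P_0$ and $\bar P=I-P$.

The unknowns are holomorphic functions $(\W,R)$ with mean zero. Here $1+\W$ is the derivative of the conformal map and $\bar R$ is the fluid velocity, both on the boundary. The differentiated gravity wave system of \cite{HIT,IWZ} is
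\begin{equation}\label{ww}
\left\{
\begin{aligned}
&\W_t+b\W_\alpha+\frac{(1+\W)R_\alpha}{1+\bar\W}=(1+\W)M,\\
&R_t+bR_\alpha=i\,\frac{\W-a}{1+\W},
\end{aligned}
\right.
\end{equation}
where, with $Y=\W/(1+\W)$ and $U=1-Y=(1+\W)^{-1}$,
\begin{equation}\label{abM}
b=2\Re P[R\bar U],\qquad a=2\Im P[R\bar R_\alpha],\qquad M=\bar UR_\alpha+U\bar R_\alpha-b_\alpha .
\end{equation}

\subsection{Function spaces}
Throughout, $s>\frac{d+1}2$. We set $\|f\|_{H^{\sigma,\theta}}=\|\Lambda^\theta f\|_{H^\sigma(\T^d)}$ and
\[
\cH^\sigma=\Ps H^\sigma\times\Ps H^{\sigma,\frac12}.
\]
We call $\W\in\Ps H^s$, or a pair $(\W,R)\in\cH^s$, \emph{admissible} if $1+\W$ has no zeros and $Y$ is holomorphic. This expresses the nondegeneracy of the conformal map. It is also the setting of \cite{IWZ}, where $Y$ is assumed bounded in Section 8 and its holomorphy is used in Sections 3 and 6. The condition cannot be dropped: at a time when $R=0$, the second equation reads $R_t=iY$.

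By a \emph{solution} of \eqref{ww} we mean a distributional solution in $C([0,T];\cH^s)$ for which $1+\W$ has no zeros.

\subsection{The main result}
Parts (i)--(iii) below are Theorem 1 of \cite{IWZ}, with Hadamard well-posedness spelled out. Parts (iv) and (v) are the complements that usually accompany it for quasilinear problems \cite{IT}.

\begin{theorem}\label{t:main}
The system \eqref{ww} is locally well-posed in $\cH^s$ for $s>\frac{d+1}2$. More precisely, for every $K>0$ there is $T>0$ such that the following hold for admissible data with $\|(\W_0,R_0)\|_{\cH^s}+\|Y_0\|_{L^\infty}\leq K$.
\begin{enumerate}[label=(\roman*)]
\item There is a solution $(\W,R)\in C([0,T];\cH^s)$. It remains admissible, and $\|(\W,R)\|_{\cH^s}+\|Y\|_{L^\infty}\leq C(K)$ on $[0,T]$.
\item Any two solutions with these data agree on their common interval of existence.
\item The data-to-solution map is continuous from $\cH^s$ to $C([0,T];\cH^s)$.
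\item For $\sigma=0$ and $\sigma=s-1$, this map is Lipschitz from the $\cH^\sigma$ norm to the $C([0,T];\cH^\sigma)$ norm.
\item If the data belong to $\cH^{s+\nu}$ with $\nu>0$, then $(\W,R)\in C([0,T];\cH^{s+\nu})$.
\end{enumerate}
\end{theorem}

The intermediate energy estimates of \cite{IWZ} also record that the growth rate is linear in the $\cH^s$ norm, with a constant depending on lower norms. Theorem~\ref{t:main} does not require this refinement, and we do not prove it.

\subsection{Outline of the proof}
The proof rests on three observations.

First, the energy in \cite{IWZ} contains the coefficient $(1+a)|1-Y|^2$. At this regularity it need not be Lipschitz, so one has to exploit a cancellation in its material derivative. In terms of $L=\log(1+\W)$ the coefficient is just $1+a$, which is Lipschitz in $t$ and in $\alpha$ separately. The energy estimate therefore survives a crude regularization, which turns the system into an ordinary differential equation in $\cH^s$.

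Second, we estimate differences exactly one derivative below $\cH^s$. Applied to a solution and its translates, this estimate is the a priori bound in $\cH^s$. We never have to differentiate the equations.

Third, the estimate is uniform over a family of Fourier weights. Every compact set of data is bounded for some weight stronger than that of $\cH^s$, so the corresponding solutions lie in a compact subset of $C([0,T];\cH^s)$. Existence and continuous dependence then follow by taking subsequences.

Section~\ref{s:pre} introduces $L$, the regularization and the weights. The energy estimate is proved in Section~\ref{s:energy}. It uses the fixed-time bounds of Sections~\ref{s:multi} and~\ref{s:water}, whose proofs are independent of it. We construct solutions in Section~\ref{s:existence} and finish in Section~\ref{s:lwp}.

Apart from basic functional analysis, we quote one textbook result \cite[Chapter 13]{Taylor}: for $s>d/2$ the space $H^s$ is an algebra, and composition with a smooth function maps bounded sets of $H^s$ to bounded sets. In particular,
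\begin{equation}\label{moser}
\|(1+\W)^{-1}\|_{H^s}\leq C\big(\|\W\|_{H^s},\|Y\|_{L^\infty}\big).
\end{equation}
It is used only to pass between $\W$ and $L$.

\section{The logarithmic variable and the weighted spaces}\label{s:pre}

\subsection{The logarithm}
We first identify the admissible functions with a linear space. Let $\mathcal V$ be the open set of all $\W\in\Ps H^s$ for which $1+\W$ has no zeros.

\begin{lemma}\label{l:log}
The map $L\mapsto\W=e^L-1$ is a homeomorphism from $\Ps H^s$ onto the set of admissible functions. This set is open and closed in $\mathcal V$. Moreover,
\begin{equation}\label{bilip}
\|L_1-L_2\|_{H^\sigma}\approx\|\W_1-\W_2\|_{H^\sigma},\qquad 0\leq\sigma\leq s,
\end{equation}
with constants depending only on a bound for $\|\W_n\|_{H^s}+\|Y_n\|_{L^\infty}$, $n=1,2$.
\end{lemma}

\begin{proof}
Since $\Ps H^s$ is a closed subalgebra of $H^s$, the map is continuous and its values are admissible. If $\W=e^L-1$, $\W'\in\Ps H^s$, and $e^{-L}(\W'-\W)$ is small in $H^s$, then
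\[
1+\W'=e^{L'},\qquad L'=L+\log\big(1+e^{-L}(\W'-\W)\big)\in\Ps H^s,
\]
with the logarithm given by its power series. By \eqref{moser}, $\|(1+\W)^{-1}\|_{H^s}$ is locally bounded on $\mathcal V$. Hence the range is both open and closed in $\mathcal V$.

Now let $\W$ be admissible. The operators $e^{-\tau|D_\alpha|}$, $\tau\geq0$, preserve products of holomorphic functions. Applying them to $(1+\W)(1-Y)=1$ shows that the path $e^{-\tau|D_\alpha|}\W$ stays in $\mathcal V$. It tends to $0$ as $\tau\to\infty$, by dominated convergence. So $\W$ is in the range.

Multiplication by an $H^s$ function is bounded on $H^\tau$ for $|\tau|\leq s$, by duality and interpolation. The function $\ell=L_1-L_2$ has mean zero, and
\[
\nabla\ell=e^{L_2}e^{-L_1}\nabla\big(e^{-L_2}(\W_1-\W_2)\big),\qquad
\W_1-\W_2=\ell\int_0^1e^{L_2+\tau\ell}\,d\tau .
\]
The first identity and \eqref{moser} give $\lesssim$ in \eqref{bilip}. This proves injectivity and continuity of the inverse. By comparison with $0$, it also bounds $\|L_n\|_{H^s}$. The second identity then gives $\gtrsim$.
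\end{proof}

In particular, every solution with admissible data remains admissible.

\subsection{The equations for \texorpdfstring{$(L,R)$}{(L,R)}}
We now have $U=e^{-L}$. Dividing the first equation in \eqref{ww} by $1+\W$, we obtain
\begin{equation}\label{LR}
L_t+bL_\alpha+b_\alpha-U\bar R_\alpha=0,\qquad R_t+bR_\alpha+i(1+a)U-i=0 .
\end{equation}
The chain rule is justified in both directions, because a $C([0,T];\cH^s)$ solution of either system is continuous in $(t,\balpha)$ and belongs to $C^1([0,T];L^2)$.

Nothing is lost by applying $\Ps$ to \eqref{LR}. Indeed, $F:=b-\bar RU=P[R\bar U-\bar RU]$ is holomorphic, and $ia=P[(|R|^2)_\alpha]-\bar RR_\alpha$. Thus \eqref{LR} can be written, essentially as in \cite{Dyachenko}, as
\[
L_t+FL_\alpha+F_\alpha=0,\qquad R_t+FR_\alpha+UP[(|R|^2)_\alpha]+i(U-1)=0,
\]
where every term lies in the range of $\Ps$.

For $0\leq\eps\leq1$ let
\[
J_\eps=(1+\eps|D_\alpha|)^{-1},\qquad \cD_\eps=J_\eps\partial_\alpha .
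\]
Since $\Ps b_\alpha=\Ps[(R\bar U)_\alpha]$, the system \eqref{ww} with admissible data is equivalent to the case $\eps=0$ of
\begin{equation}\label{reg}
\left\{
\begin{aligned}
&L_t+\Ps\big[b\,\cD_\eps L+\bar U\,\cD_\eps R+G\big]=0,\\
&R_t+\Ps\big[b\,\cD_\eps R+iJ_\eps\big((1+a)U\big)\big]=0,
\end{aligned}
\right.
\qquad G:=P[R\bar U_\alpha-U\bar R_\alpha].
\end{equation}
The functions $a$, $b$, $U$ and $G$ are not regularized. We abbreviate \eqref{reg} as $u_t=\cN_\eps(u)$, where $u=(L,R)$. This system is invariant under translations of $\T^d$, and $u=0$ solves it.

\subsection{Weighted spaces}

\begin{definition}
A \emph{weight of order $\kappa$} is a function $m$ on $\Z^d$ such that $m(0)\leq2$, $m(j)\geq\la j\ra^{s-1}$, and
\begin{equation}\label{weight}
1\leq\frac{m(q)}{m(p)}\leq\Big(\frac{\la q\ra}{\la p\ra}\Big)^\kappa\qquad\text{whenever }|p|\leq|q| .
\end{equation}
It is \emph{strong} if $m(j)/\la j\ra^{s-1}\to\infty$ as $|j|\to\infty$.
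\end{definition}

A weight is even, and satisfies
\begin{equation}\label{subadd}
m(p+q)\leq2^\kappa\big(m(p)+m(q)\big).
\end{equation}
Given $m$, we define
\[
\|f\|_{X^\theta}=\|m\lambda^\theta\hat f\|_{\ell^2},\qquad
\|f\|_{X_+^\theta}^2=\|\la D\ra f\|_{X^\theta}^2=\|f\|_{X^\theta}^2+\|\nabla f\|_{X^\theta}^2 .
\]
Note that $X^\theta_+\subset X^{\theta+1}$. Differences and solutions will be measured, respectively, in the Hilbert spaces
\[
\cX=\Ps X^0\times\Ps X^{\frac12},\qquad \cX_+=\Ps X_+^0\times\Ps X_+^{\frac12}.
\]
The \emph{standard weight} $m=\la j\ra^{s-1}$ gives $\cX=\cH^{s-1}$ and $\cX_+=\cH^s$. From now on, constants may depend on $d$, $\bk$, $s$ and $\kappa$, \emph{but not otherwise on $m$}, and not on $\eps$ unless we say so.

\begin{lemma}\label{l:weight}
Let $\mathcal C\subset\cH^s$ be compact, with $\|u\|_{\cH^s}\leq\rho$ on $\mathcal C$. Then there is a strong weight of order $s$ for which $\|u\|_{\cX_+}\leq2\rho$ on $\mathcal C$.
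\end{lemma}

\begin{proof}
The multipliers $\chi_N(j)=\min\{1,\la j\ra/N\}$ tend to zero strongly as $N\to\infty$, hence uniformly on $\mathcal C$. Choose $N_n\geq2^n$ with $\|\chi_{N_n}(D)u\|_{\cH^s}^2\leq2^{-n}\rho^2$ on $\mathcal C$, and put
\[
m(j)=\la j\ra^{s-1}\Big(1+\sum_{n\geq1}\chi_{N_n}(j)^2\Big)^{1/2}.
\]
Then $\|u\|_{\cX_+}^2\leq2\rho^2$ on $\mathcal C$, and $m(0)\leq2$. The second factor increases to infinity with $|j|$, while its quotient by $\la j\ra$ decreases. This gives \eqref{weight} with $\kappa=s$.
\end{proof}

\section{Energy estimates for differences of solutions}\label{s:energy}

\subsection{The difference bound}
The following is the only energy estimate in the paper.

\begin{theorem}\label{t:diff}
Let $m$ be a weight and $0\leq\eps\leq1$. Let $u_1,u_2\in C([0,T];\cX_+)$ solve \eqref{reg}, with $\|u_n(t)\|_{\cX_+}\leq B$ for $n=1,2$ and $t\in[0,T]$. Then
\begin{equation}\label{diff}
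\|(u_1-u_2)(t)\|_{\cX}^2\leq\|1+a_1(0)\|_{L^\infty}\,e^{C(B)t}\,\|(u_1-u_2)(0)\|_{\cX}^2 .
\end{equation}
\end{theorem}

\begin{proof}
We write $v=(\ell,r)=u_1-u_2$, $b=b_1$, $c=1+a_1$, $J=J_\eps$ and $\cD=\cD_\eps$. In this proof, implicit constants depend on $B$. By Lemmas~\ref{l:pos} and~\ref{l:coef}, we have $c\geq1$ and
\begin{gather}
\|b\|_{X_+^{1/2}}+\|c\|_{X_+^{1/2}}+\|U_n\|_{X^0_+}\lesssim1,\label{coef}\\
\|a_1-a_2\|_{X^{1/2}}+\|b_1-b_2\|_{X^{1/2}}+\|G_1-G_2\|_{X^0}\lesssim\|v\|_{\cX}.\label{coef-diff}
\end{gather}
By Lemma~\ref{l:field}, $u_n\in C^1([0,T];\cX)$ and $\|\partial_tu_n\|_{\cX}\lesssim1$. We may also apply Lemma~\ref{l:coef} to the two states $u_1(t)$ and $u_1(t')$. Since $X^{1/2}\subset L^\infty$ by \eqref{wiener}, this gives
\begin{equation}\label{ct}
\|c(t)-c(t')\|_{L^\infty}\lesssim|t-t'| .
\end{equation}

\medskip
\emph{The equation for the difference.}
We have
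\begin{equation}\label{V}
U_1-U_2=-V\ell,\qquad V=\int_0^1e^{-L_2-\tau\ell}\,d\tau .
\end{equation}
Lemma~\ref{l:coef}, applied along the segment from $u_2$ to $u_1$, shows that $\|V\|_{X_+^0}\lesssim1$ and $\|U_n-V\|_{X^0}\lesssim\|v\|_{\cX}$. Subtracting the equations, we find
\begin{equation}\label{lr}
\left\{
\begin{aligned}
&\ell_t+\Ps\big[b\,\cD\ell+\bar V\,\cD r\big]=\Ps f,\\
&r_t+\Ps\big[b\,\cD r-iJ(cV\ell)\big]=\Ps g,
\end{aligned}
\right.
\end{equation}
where
\begin{align*}
f&=-(b_1-b_2)\cD L_2-(\bar U_1-\bar V)\cD R_1+(\bar U_2-\bar V)\cD R_2-(G_1-G_2),\\
g&=-(b_1-b_2)\cD R_2-iJ\big((a_1-a_2)U_2\big).
\end{align*}
Here $\cD L_2$ is bounded in $X^0$, while $\cD R_n$ and $U_2$ are bounded in $X^{1/2}$. The product bounds \eqref{prod} say that $X^{1/2}\cdot X^0\subset X^0$ and $X^{1/2}\cdot X^{1/2}\subset X^{1/2}$. Therefore
\[
\|f\|_{X^0}+\|g\|_{X^{1/2}}\lesssim\|v\|_{\cX}.
\]

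\medskip
\emph{Reduction to $L^2$.}
Let $A_\theta=m(D)\Lambda^\theta\Ps$, and set $x=A_0\ell$ and $y=A_{1/2}r$. Then $\|x\|_{L^2}^2+\|y\|_{L^2}^2=\|v\|_{\cX}^2$. Both functions belong to $C([0,T];H^1)\cap C^1([0,T];L^2)$, which justifies the computations below even when $\eps=0$. We write $\equiv$ for equality up to terms whose $L^2$ norm is $\lesssim\|v\|_{\cX}$.

Apply $A_0$ to the first equation in \eqref{lr} and $A_{1/2}$ to the second. We have
\[
\|\cD\ell\|_{X^{-1}}+\|\cD r\|_{X^{-1/2}}+\|\ell\|_{X^0}\lesssim\|v\|_{\cX}.
\]
Also, $b$ is bounded in $X_+^{1/2}$, and $V$ and $cV$ are bounded in the algebra $X_+^0$. Hence
\begin{align*}
[A_0,b]\cD\ell&\equiv0,& [A_{1/2},b]\cD r&\equiv0&&\text{by \eqref{com1}},\\
[A_0,\bar V]\cD r&\equiv0,& [A_{1/2},cV]\ell&\equiv0&&\text{by \eqref{com2}}.
\end{align*}
Let $S$ be the self-adjoint multiplier $J\Lambda^{1/2}$. On holomorphic functions $\partial_\alpha=-i(\Lambda-1)$. Using this, and then \eqref{com3}, we get
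\[
A_0\cD r=-iJ(\Lambda-1)\Lambda^{-1/2}y\equiv-iSy,\qquad
J(cVA_{1/2}\ell)=J(cV\Lambda^{1/2}x)\equiv S(cVx).
\]
Thus \eqref{lr} becomes
\begin{equation}\label{xy}
x_t\equiv-b\,\cD x+i\bar VSy,\qquad y_t\equiv-b\,\cD y+iS(cVx).
\end{equation}

\medskip
\emph{The energy.}
With $(\cdot,\cdot)$ denoting the $L^2$ inner product, let
\[
E=(cx,x)+(y,y),\qquad\text{so that}\qquad \|v\|_{\cX}^2\leq E\leq\|c\|_{L^\infty}\|v\|_{\cX}^2 .
\]
By \eqref{ct}, $E$ is Lipschitz in time, and almost everywhere
\[
E'=2\Re\big[(x_t,cx)+(y_t,y)\big]+O(E).
\]
We substitute \eqref{xy}. The coupling terms contribute nothing, since
\[
(i\bar VSy,cx)+(iS(cVx),y)=i(Sy,cVx)+i(cVx,Sy)
\]
is purely imaginary. Since $\cD$ is skew-adjoint and $b,c$ are real, the transport terms contribute
\[
-2\Re(cb\,\cD x,x)-2\Re(b\,\cD y,y)=([\cD,cb]x,x)+([\cD,b]y,y).
\]
This is $O(E)$ by \eqref{com3}, as $b$ and $cb$ are bounded in the algebra $X_+^{1/2}$. So $E'\leq C(B)E$, and Gronwall's inequality gives \eqref{diff}.
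\end{proof}

\subsection{The a priori bound}
Translation invariance supplies the remaining derivative.

\begin{corollary}\label{c:apriori}
If $u\in C([0,T];\cX_+)$ solves \eqref{reg} and $\|u(t)\|_{\cX_+}\leq B$ on $[0,T]$, then
\[
\|u(t)\|_{\cX_+}^2\leq\|1+a(0)\|_{L^\infty}\,e^{C(B)t}\,\|u(0)\|_{\cX_+}^2 .
\]
\end{corollary}

\begin{proof}
Use \eqref{diff} with $u_1=u$. The choice $u_2=0$ bounds $\|u(t)\|_{\cX}^2$. Next take $u_2=u(t,\balpha+he_n)$ for $1\leq n\leq d$, divide by $h^2$, and let $h\to0$. This bounds $\|\partial_nu(t)\|_{\cX}^2$. Add the $d+1$ inequalities.
\end{proof}

\section{Product and commutator estimates}\label{s:multi}

The estimates in this section depend only on the sizes of Fourier coefficients. The threshold $s>\frac{d+1}2$ comes from the first lemma.

\begin{lemma}\label{l:conv}
We have
\begin{gather}
\|\hat f\|_{\ell^1}\lesssim\|f\|_{H^{s-1,1/2}}\leq\|f\|_{X^{1/2}},\label{wiener}\\
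\big\||\hat f|*|\hat g|\big\|_{\ell^2}\lesssim\min\big\{\|f\|_{H^{s-1,1/2}}\|g\|_{L^2},\ \|f\|_{H^{0,1/2}}\|g\|_{H^{s-1}}\big\}.\label{conv0}
\end{gather}
Consequently, for any symbol with $|\omega(p,q)|\lesssim m(p)+m(q)$,
\begin{equation}\label{conv}
\Big\|\sum_{p+q=j}\omega(p,q)\hat f(p)\hat g(q)\Big\|_{\ell^2_j}\lesssim\min\big\{\|f\|_{X^{1/2}}\|g\|_{X^0},\ \|f\|_{X^0}\|g\|_{X^{1/2}}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{sum}
\sup_{\tau\in\R}\ \sum_{q\in\Z^d}\frac1{\la q\ra^{2s-2}\,(1+|\mu(q)-\tau|)}<\infty .
\end{equation}
Let $\delta=s-\frac{d+1}2>0$ and $q=(q_1,q')$, so that $\la q\ra^{2s-2}\geq\la q'\ra^{d-1+\delta}\la q_1\ra^\delta$. For fixed $q'$ we have $\mu(q)-\tau=k_1q_1-\tau'$ for some $\tau'$, and
\[
\frac1{\la q_1\ra^\delta(1+|k_1q_1-\tau'|)}\leq\frac1{\la q_1\ra^{1+\delta}}+\frac1{(1+|k_1q_1-\tau'|)^{1+\delta}} .
\]
As $k_1\neq0$, the sum over $q_1$ is bounded uniformly in $\tau'$. The remaining sum over $q'\in\Z^{d-1}$ converges, which proves \eqref{sum}.

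The Cauchy--Schwarz inequality and \eqref{sum} with $\tau=0$ give \eqref{wiener}. Young's inequality then gives the first bound in \eqref{conv0}. Taking $\tau=\mu(j)$ instead, we obtain
\[
\big(|\hat f|*|\hat g|\big)(j)^2\lesssim\sum_q\lambda(j-q)|\hat f(j-q)|^2\,\la q\ra^{2s-2}|\hat g(q)|^2,
\]
and summing in $j$ gives the second bound.

For the first bound in \eqref{conv}, apply the first bound in \eqref{conv0} to the part containing $m(q)$, and the second to the part containing $m(p)$. The other bound in \eqref{conv} follows by symmetry.
\end{proof}

\begin{lemma}\label{l:prod}
We have
\begin{equation}\label{prod}
\|fg\|_{X^0}\lesssim\|f\|_{X^{1/2}}\|g\|_{X^0},\qquad\|fg\|_{X^{1/2}}\lesssim\|f\|_{X^{1/2}}\|g\|_{X^{1/2}},
\end{equation}
and $X_+^0$ and $X_+^{1/2}$ are algebras. If $f$ and $g$ are holomorphic, then
\begin{equation}\label{hankel}
\|P[f\bar g]\|_{X^\theta}\lesssim\|f\|_{X^{\theta_1}}\|g\|_{X^{\theta_2}}
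\qquad\text{for }\ 0\leq\theta\leq\theta_1,\quad\theta_1+\theta_2\geq\theta+\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{prod} follow from \eqref{subadd} and \eqref{conv}. For the second one we also use $\lambda(p+q)^{1/2}\leq\lambda(p)^{1/2}+\lambda(q)^{1/2}$. The algebra properties follow by the Leibniz rule, since $X_+^0\subset X^{1/2}$.

In $P[f\bar g]$, a frequency $p$ of $f$ meets a frequency $q$ of $\bar g$ only if $\mu(p+q)\leq0\leq\mu(q)$. Then $|\mu(p)|=|\mu(p+q)|+|\mu(q)|$, so
\[
\lambda(p+q)^\theta\leq\lambda(p)^\theta\leq\lambda(p)^{\theta_1}\lambda(q)^{\theta-\theta_1}.
\]
Now apply \eqref{conv} to $\Lambda^{\theta_1}f\in X^0$ and $\Lambda^{\theta-\theta_1}\bar g\in X^{1/2}$.
\end{proof}

The next lemma commutes the weight and the projection past a coefficient in one step.

\begin{lemma}\label{l:com}
Let $A_\theta=m(D)\Lambda^\theta\Ps$ with $\theta\in\{0,\frac12\}$. Then
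\begin{align}
\|[A_\theta,f]g\|_{L^2}&\lesssim\|f\|_{X_+^{1/2}}\|g\|_{X^{\theta-1}},\label{com1}\\
\|[A_\theta,f]g\|_{L^2}&\lesssim\|f\|_{X_+^0}\|g\|_{X^{\theta-1/2}}.\label{com2}
\end{align}
In addition,
\begin{equation}\label{com3}
\|[\cD_\eps,f]\|_{L^2\to L^2}\lesssim\|f\|_{X_+^{1/2}},\qquad
\|[\Lambda^{1/2},f]\|_{L^2\to L^2}\lesssim\|f\|_{X_+^0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=m\lambda^\theta\mathbf 1_{\{\mu<0\}}$ be the symbol of $A_\theta$. Both \eqref{com1} and \eqref{com2} follow by applying \eqref{conv} to $\la D\ra f$ and $\Lambda^{\theta-1}g$, once we show that
\begin{equation}\label{symbol}
|n(p+q)-n(q)|\lesssim\big(m(p)+m(q)\big)\,\la p\ra\,\lambda(q)^{\theta-1}.
\end{equation}
Put $\eta=\la p\ra/\lambda(q)$, and let $\eta_0>0$ be small depending on $\bk$.

If $\eta\geq\eta_0$, then $\lambda(q)$ and $\lambda(p+q)$ are $\lesssim\la p\ra$. By \eqref{subadd}, both $n(p+q)$ and $n(q)$ are $\lesssim(m(p)+m(q))\la p\ra^\theta$. This suffices, since $\la p\ra^{\theta-1}\lesssim\lambda(q)^{\theta-1}$.

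If $\eta<\eta_0$, then $|\mu(p)|<|\mu(q)|$, so $\mu(p+q)$ and $\mu(q)$ have the same sign. As $\lambda(q)\lesssim\la q\ra$, the ratios $\lambda(p+q)/\lambda(q)$ and $\la p+q\ra/\la q\ra$ are $1+O(\eta)$. By \eqref{weight}, so is $m(p+q)/m(q)$. Hence $|n(p+q)-n(q)|\lesssim\eta\,m(q)\lambda(q)^\theta$, which proves \eqref{symbol}.

The function $\xi\mapsto\xi/(1+\eps|\xi|)$ is $1$-Lipschitz. So the two commutators in \eqref{com3} have symbols bounded by $\lambda(p)$ and $\lambda(p)^{1/2}$ respectively, where $p$ is the frequency of $f$. By Young's inequality and \eqref{wiener}, their norms are $\lesssim\|f\|_{X^{3/2}}$ and $\lesssim\|f\|_{X^1}$. It remains to recall that $X_+^\theta\subset X^{\theta+1}$.
\end{proof}

\section{Estimates for the water wave coefficients}\label{s:water}

We now regard $U$, $G$, $a$ and $b$ as functions of $u=(L,R)\in\cX_+$.

\begin{lemma}[\cite{Wu,HIT,IWZ}]\label{l:pos}
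We have $a\geq0$.
\end{lemma}

\begin{proof}
Expanding $a=i\big(\bar P[\bar RR_\alpha]-P[R\bar R_\alpha]\big)$ gives
\begin{align*}
a(\balpha)&=\sum_{p,q}\min\{|\mu(p)|,|\mu(q)|\}\,\hat R(p)\overline{\hat R(q)}\,e^{i(p-q)\cdot\balpha}\\
&=\int_0^\infty\Big|\sum_{|\mu(p)|>\tau}\hat R(p)e^{ip\cdot\balpha}\Big|^2d\tau .
\end{align*}
The sums converge absolutely, because $\lambda\hat R\in\ell^1$ by \eqref{wiener}.
\end{proof}

\begin{lemma}\label{l:coef}
On the ball $\|u\|_{\cX_+}\leq B$, the map $u\mapsto(U,G,a,b)$ is bounded and Lipschitz, with constants $C(B)$, in each of the following senses:
\begin{enumerate}[label=(\roman*)]
\item from the $\cX$ norm to $X^0\times X^0\times X^{1/2}\times X^{1/2}$;
\item from the $\cX_+$ norm to $X_+^0\times X_+^0\times X_+^{1/2}\times X_+^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X_+^0$ is an algebra and $\|1\|_{X^0_+}\leq2$, the exponential series bounds $U$ in $X_+^0$. It also bounds the function $V$ in the identity $U_1-U_2=-V(L_1-L_2)$ of \eqref{V}. Both claims for $U$ then follow from Lemma~\ref{l:prod}.

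The functions $b$, $a$ and $G$ are built from four expressions $P[f\bar g]$ with $f$ and $g$ holomorphic. In each column below, we already know (i) and (ii) for $f$ with exponent $\theta_1$ and for $g$ with exponent $\theta_2$. We want them for $P[f\bar g]$ with exponent $\theta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(f,g)&(R,U)&(R,R_\alpha)&(R,U_\alpha)&(U,R_\alpha)\\ \hline
(\theta_1,\theta_2)&(\frac12,0)&(\frac12,-\frac12)&(\frac12,-1)&(0,-\frac12)\\
\theta&\frac12&\frac12&0&0
\end{array}
\]
In all cases $0\leq\theta\leq\theta_1$ and $\theta_1+\theta_2+1\geq\theta+\frac12$. So \eqref{hankel} applies after raising either $\theta_1$ or $\theta_2$ by one, and gives
\[
\|P[f\bar g]\|_{X^\theta}\lesssim\min\big\{\|f\|_{X^{\theta_1}}\|g\|_{X_+^{\theta_2}},\ \|f\|_{X_+^{\theta_1}}\|g\|_{X^{\theta_2}}\big\}.
\]
This implies (i) by bilinearity. By the Leibniz rule it also implies $\|P[f\bar g]\|_{X_+^\theta}\lesssim\|f\|_{X_+^{\theta_1}}\|g\|_{X_+^{\theta_2}}$, and hence (ii).
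\end{proof}

\begin{lemma}\label{l:field}
The map $(\eps,u)\mapsto\cN_\eps(u)$ is continuous from $[0,1]\times\cX_+$ to $\cX$, and $\|\cN_\eps(u)\|_{\cX}\leq C_1(B)$ if $\|u\|_{\cX_+}\leq B$. For $\eps>0$, the map $\cN_\eps:\cX_+\to\cX_+$ is Lipschitz on bounded sets, with constants depending on $\eps$.
\end{lemma}

\begin{proof}
The operators $J_\eps:X^\theta\to X^\theta$ and $\cD_\eps:X_+^\theta\to X^\theta$ are uniformly bounded and strongly continuous in $\eps\in[0,1]$. The first assertion therefore follows from Lemma~\ref{l:coef}(ii) and \eqref{prod}. For $\eps>0$, the operator $\cD_\eps$ is bounded on $X_+^\theta$, and $J_\eps$ maps $X_+^0$ to $X_+^{1/2}$. The second assertion follows from Lemma~\ref{l:coef}(ii), since $X_+^0$ and $X_+^{1/2}$ are algebras.
\end{proof}

All the bounds used in Section~\ref{s:energy} are now proved. The next remark is needed only for the case $\sigma=0$ of Theorem~\ref{t:main}(iv).

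\begin{remark}\label{r:H0}
For the standard weight, \eqref{diff} also holds with $\cH^0$ in place of $\cX$. Indeed, \eqref{prod}, \eqref{hankel}, \eqref{com1} and \eqref{com2} remain true if $m$ is replaced by $1$ on the left and in either one of the two factors on the right. The symbol inequalities behind them hold for $m=1$ as well, and one concludes with \eqref{conv0} instead of \eqref{conv}. Now, in the proofs of Lemma~\ref{l:coef}(i) and Theorem~\ref{t:diff}, measure all differences with $m=1$ and take $A_\theta=\Lambda^\theta\Ps$. Keep the bounds \eqref{coef}, \eqref{ct} and $\|V\|_{X^0_+}\lesssim1$ as they are. Each source term and each commutator pairs one difference with one bounded coefficient, so the proofs apply without further change.
\end{remark}

\section{Construction of solutions}\label{s:existence}

\begin{theorem}\label{t:exist}
Given $\rho>0$ and $\kappa$, there are $T,B>0$ with the following property. For each strong weight of order $\kappa$ there is a compact set $\mathcal K\subset C([0,T];\cH^s)$ such that, whenever $\|u_0\|_{\cX_+}\leq\rho$, the problem
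\[
u_t=\cN_0(u),\qquad u(0)=u_0
\]
has a solution $u\in\mathcal K$ with $\|u(t)\|_{\cX_+}\leq B$ on $[0,T]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:coef} and \eqref{wiener}, $\|1+a(0)\|_{L^\infty}\leq C_0$ for some $C_0=C_0(\rho,\kappa)\geq1$. Set $B=2\rho\sqrt{C_0}$, and choose $T$ so that $e^{C(B)T}\leq2$, with $C(B)$ as in Corollary~\ref{c:apriori}.

For $\eps>0$, Lemma~\ref{l:field} and Picard's theorem give a solution $u^\eps$ of \eqref{reg} in $\cX_+$ with data $u_0$. It continues for as long as it stays bounded. While $t\leq T$ and $\|u^\eps\|_{\cX_+}\leq B$, Corollary~\ref{c:apriori} improves this bound to $B/\sqrt2$. Hence $u^\eps$ exists on $[0,T]$. By Lemma~\ref{l:field}, it belongs to
\[
\mathcal K=\big\{u:\ \|u(t)\|_{\cX_+}\leq B,\ \ \|u(t)-u(t')\|_{\cX}\leq C_1(B)|t-t'|\ \text{ for }t,t'\in[0,T]\big\}.
\]

This set is compact in $C([0,T];\cH^s)$. Indeed, since the weight is strong, the part of $u(t)$ with frequencies $|j|>N$ tends to zero in $\cH^s$ as $N\to\infty$, uniformly in $t$ and in $u\in\mathcal K$. The Arzel\`a--Ascoli theorem applies to the finitely many remaining Fourier coefficients, and $\mathcal K$ is closed by Fatou's lemma.

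So $u^\eps\to u\in\mathcal K$ in $C([0,T];\cH^s)$ along a sequence $\eps\to0$. By Lemma~\ref{l:field} for the standard weight, we can pass to the limit in $\cH^{s-1}$ in the identity $u^\eps(t)=u_0+\int_0^t\cN_\eps(u^\eps)\,dt'$.
\end{proof}

\section{Proof of local well-posedness}\label{s:lwp}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:log}, the data correspond to pairs $u_0=(L_0,R_0)$ with $\|u_0\|_{\cH^s}\leq\rho=\rho(K)$. Conversely, a bound for $L$ in $H^s$ bounds $\W=e^L-1$ and $Y=1-e^{-L}$ in $H^s$. In view of \eqref{bilip} and the equivalence shown in Section~\ref{s:pre}, it is enough to prove (i)--(v) for the equation $u_t=\cN_0(u)$. For (v), this reduction uses Lemma~\ref{l:log} with $s+\nu$ in place of $s$.

Let $T$ and $B$ be given by Theorem~\ref{t:exist} for the radius $2\rho$ and the order $\kappa=s$.

\medskip
\emph{Existence.}
Apply Lemma~\ref{l:weight} to $\mathcal C=\{u_0\}$, and then Theorem~\ref{t:exist}. This gives a solution $u\in C([0,T];\cH^s)$ with $\|u(t)\|_{\cH^s}\leq\|u(t)\|_{\cX_+}\leq B$.

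\medskip
\emph{Uniqueness and Lipschitz dependence.}
Parts (ii) and (iv) follow from Theorem~\ref{t:diff} with $\eps=0$ and the standard weight, together with Remark~\ref{r:H0}.

\medskip
\emph{Continuous dependence.}
Let $u_0^n\to u_0$ in $\cH^s$, with all norms at most $\rho$. Apply Lemma~\ref{l:weight} to the compact set formed by this sequence and its limit. By Theorem~\ref{t:exist} and uniqueness, the solutions $u^n$ all lie in one compact subset of $C([0,T];\cH^s)$. By Theorem~\ref{t:diff}, they converge to $u$ in $C([0,T];\cH^{s-1})$. Therefore they converge to $u$ in $C([0,T];\cH^s)$.

\medskip
\emph{Higher regularity.}
Suppose that $u(t_0)\in\cH^{s+\nu}$. For every $N\geq1$,
\[
m(j)=\la j\ra^{s-1}\max\{1,\la j\ra/N\}^\nu
\]
is a strong weight of order $s-1+\nu$, for which $\cX_+=\cH^{s+\nu}$ with an equivalent norm. By dominated convergence, $\|u(t_0)\|_{\cX_+}\leq2B$ for $N$ large. By Theorem~\ref{t:exist} and uniqueness, $u$ is bounded in $\cH^{s+\nu}$ on $[t_0,t_0+\tau]\cap[0,T]$, where $\tau>0$ depends only on $B$ and $\nu$. Starting from $t_0=0$, finitely many steps cover $[0,T]$. Continuity in $\cH^{s+\nu}$ then follows from existence and uniqueness with $s+\nu$ in place of $s$.
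\end{proof}

\end{document}
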